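# One Cohen real and indestructible Lindelöf spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single Cohen real makes every Lindelöf space of the ground model indestructible by $\sigma$-closed forcing. This answers a question of Scheepers and Tall. The corresponding statement for countable tightness is false.

## 0. Results

In a forcing extension, a ground model space keeps its points and carries the topology generated by its old open sets. No separation axioms are assumed. Following Tall [Ta], a Lindelöf space is *indestructible* if it remains Lindelöf after every $\sigma$-closed forcing. Even compact spaces can fail this, for instance $2^{\omega_1}$. We write $C=\omega^{<\omega}$ for Cohen forcing.

**Theorem A.** *If $X$ is Lindelöf and $C\Vdash$ "$\dot Q$ is $\sigma$-closed", then $C*\dot Q\Vdash$ "$X$ is Lindelöf". Thus one Cohen real makes every ground model Lindelöf space indestructible.*

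Dow [Do] proved this with $\aleph_1$ Cohen reals in place of one. Scheepers and Tall showed that $\aleph_1$ Cohen reals even make $X$ a Rothberger space, and they asked whether one Cohen real suffices for indestructibility [ST, Problem 2]. Lambie-Hanson and Marun [LM] recently returned to the problem. They derive Dow's theorem from strong properness, and they show that with a single Cohen real the iteration need not have strongly generic conditions.

Call a $C$-name for an element of $\dot Q$ a *term*. For terms, $\dot q'\le\dot q$ means that the empty sequence forces this inequality. Theorem A is a consequence of the following covering theorem.

**Theorem B.** *Let $X$ be Lindelöf and let $C\Vdash$ "$\dot Q$ is $\sigma$-closed". Suppose that open sets $U(t,\dot q)\subseteq X$ are given for all $t\in C$ and all terms $\dot q$, and that:*

- *(U1) if $t\subseteq t'$ and $t'\Vdash\dot q'\le\dot q$, then $U(t,\dot q)\subseteq U(t',\dot q')$;*
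- *(U2) for all $x\in X$, $t$ and $\dot q$ there are $t'\supseteq t$ and $\dot q'\le\dot q$ with $x\in U(t',\dot q')$.*

*Then there is a single term $\dot q$ such that $X=\bigcup_{t\in C}U(t,\dot q)$.*

The method comes from Zapletal [Za]. To make a given forcing add a Cohen real, he builds from finite approximations a map from conditions to finite objects, such that every extension of a value is realized below the corresponding condition [Za, Lemma 5]. We build $\aleph_1$ such maps on $C$, each taking its values among the earlier ones. Through them, one Cohen real steers descending sequences in $\dot Q$ of every countable length. The resulting tree resembles Tennenbaum's generic Suslin tree [Te] and the Suslin trees obtained from a Cohen real by Shelah [Sh] and Todorčević [To].

**Remark 1.** Lemma 2 of [Za] says that $C*\dot Q$ adds no cofinal branch to a ground model tree $T$ of height $\omega_1$. This is a special case of Theorem A. The downward closed chains of $T$ form a compact subspace of $2^T$. A new cofinal branch $b$ would give the open cover $\{x:r\notin x\}$, $r\in b$, which has no countable subcover.

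**Corollary 1.** *If $X$ is Lindelöf after forcing with $P$, then $X$ is indestructible after forcing with $P\times C$.*

*Proof.* Apply Theorem A in $V^P$. ∎

A space is *countably supertight* at $y$ if the following holds. Whenever every neighborhood of $y$ contains a member of a family of finite sets, some countable subfamily has the same property. This implies countable tightness at $y$.

**Corollary 2.** *$C*\dot Q$ preserves countable supertightness at a point.*

*Proof.* Topologize the set $\mathcal N$ of open neighborhoods of $y$ by the basic sets $\{N:F\subseteq N\}$, for $F$ finite. Countable supertightness at $y$ says exactly that $\mathcal N$ is Lindelöf. The old $\mathcal N$ is still a base at $y$ in the extension, so Theorem A applies. ∎

Countable tightness itself is preserved by $\aleph_1$ Cohen reals followed by a $\sigma$-closed forcing. This too is due to Dow; see [Sc]. Here one Cohen real is not enough.

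**Theorem C.** *There is a countably tight Hausdorff space of size $\aleph_1$, with one nonisolated point, which is not countably tight after forcing with $C*\dot Q$, where $\dot Q$ adds a function from $\omega_1$ to $\omega$ by countable conditions.*

The next example, which may be folklore, shows that Theorem A cannot be proved through the Rothberger property.

**Example 1.** *There is a separable metrizable space which, after one Cohen real is added, maps continuously onto the whole Baire space of the extension. In particular, it is not Menger there.*

**Question 1.** Does Theorem A hold with the measure algebra in place of $C$?

## 1. Proof of Theorem B

We use two standard facts about terms. Descending $\omega$-sequences of terms have lower bounds, and terms prescribed on the members of an antichain can be glued into one term. Note also that (U1) and (U2) remain true if we replace $C$ by the cone above some sequence, which is isomorphic to $C$, or replace $\dot Q$ by its part below some term.

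Assume that the conclusion fails:

- (U3) for every term $\dot q$, some point of $X$ lies in none of the sets $U(t,\dot q)$, $t\in C$.

Let $S=\omega_1\times\omega$. The *level* of $r=(\alpha,n)$ is $\ell(r)=\alpha$, and $S{\restriction}\alpha=\alpha\times\omega$. A *selector* is a finite subset of $S$ with at most one point on each level.

Suppose that every $r\in S{\restriction}\alpha$ has been assigned a function $p_r$ from $C$ to selectors contained in $S{\restriction}\ell(r)$. Put $\bar p_r(t)=p_r(t)\cup\{r\}$. A selector $d\subseteq S{\restriction}\alpha$ is *$t$-closed* if $p_r(t)\subseteq d$ for all $r\in d$.

A *path* is a function $p$ from $C$ to selectors contained in $S{\restriction}\alpha$ such that:

- (P1) if $t\subseteq t'$, then $p(t)\subseteq p(t')$;
- (P2) if $r\in p(t)$, then $p(t)\cap S{\restriction}\ell(r)=p_r(t)$.

Its *height* $\operatorname{ht}(p)$ is the least $\gamma$ such that all its values are contained in $S{\restriction}\gamma$. This is a countable ordinal. A path is a *projection* if it also satisfies:

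- (P3) if $t\in C$, $m\in\omega$, $d\subseteq S{\restriction}\operatorname{ht}(p)$ is a $t$-closed selector and $d\cup p(t)$ is a selector, then there is $t'\supsetneq t$ with $t'(|t|)\ge m$ and $d\subseteq p(t')$.

The sequence $\langle p_r:r\in S{\restriction}\alpha\rangle$ is a *system of length $\alpha$* if each $p_r$ is a projection of height $\ell(r)$. In a system every $\bar p_r$ is a path. By (P2), the value of any path at $t$ is $t$-closed.

*Motivation.* Each $r\in S$ will carry a term $\dot q_r$, and $r\in p_s(t)$ will imply $t\Vdash\dot q_s\le\dot q_r$. By (P3), a later term extends an earlier one on some subcone of $t$, unless their finite data at $t$ already disagree.

**Lemma 1.** *Over every system of length $\alpha<\omega_1$ there is a projection of height $\alpha$.*

A limit of projections need not be a projection, so we keep track of the witnesses for (P3). Fix an injection $\#:C\to\omega$. For each $\beta<\omega_1$, fix an enumeration $\langle d^\beta_j:j\in\omega\rangle$ of the selectors contained in $S{\restriction}(\beta+1)$. Let $I$ be the disjoint union of $C$ and $C\times C\times\omega\times\omega$. A function $f\in\omega^I$ *bounds* a path $p$ if:

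- (B1) for every $t$, we have $|p(t)|\le f(t)$ and $p(t)\subseteq\omega_1\times f(t)$;
- (B2) for all $t,v\in C$, $j,m\in\omega$ and $r\in p(v)$, if $d=d_j^{\ell(r)}$ is $t$-closed and $d\cup p(t)$ is a selector, then there is $t'\supsetneq t$ with $t'(|t|)\ge m$, $\#t'\le f(t,v,j,m)$ and $d\subseteq p(t')$.

Identify a path $p$ with $\{(t,r):r\in p(t)\}$, a point of the compact space $2^{C\times S}$. Given a system of length $\alpha\le\omega_1$, let $Z_\alpha$ be the set of pairs $(p,f)$ such that $p$ is a path over it and $f$ bounds $p$.

**Lemma 2.**

1. *A path is a projection if and only if it has a bound.*
2. *For every selector $d$ and every $t$, the set $\{(p,f)\in Z_\alpha: d\cup p(t)\text{ is a selector}\}$ is open in $Z_\alpha$.*
3. *$Z_\alpha$ is closed in $2^{C\times S}\times\omega^I$.*

The product $X\times\omega^I$ need not be Lindelöf. The last lemma uses (U3) to find a Lindelöf part of it that is large enough.

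**Lemma 3.** *There is a closed set $E\subseteq X\times(\omega+1)^I$, contained in $X\times\omega^I$, with the following property. For every $f\in\omega^I$ and every term $\dot q$ there is $x$ such that $(x,f)\in E$ and $x\notin U(t,\dot q)$ for all $t\supseteq\langle0\rangle$.*

We first derive the theorem from the lemmas. Fix $E$. Replace $C$ by the cone above $\langle0\rangle$, identified with $C$, and keep the notation. Then (U1) and (U2) still hold, and we have:

- (U4) for every $f\in\omega^I$ and every term $\dot q$ there is $x$ with $(x,f)\in E$ which lies in none of the sets $U(t,\dot q)$.

Given a system of length $\alpha\le\omega_1$, put
$$Y_\alpha=\{(x,p,f):(x,f)\in E\text{ and }(p,f)\in Z_\alpha\}.$$
By Lemmas 2(3) and 3, this set is closed in $X\times2^{C\times S}\times(\omega+1)^I$. That space is the product of a Lindelöf space and a compact space, so $Y_\alpha$ is Lindelöf. For $\gamma<\alpha$, the space $Y_\gamma$ defined from the initial segment of the system consists of the triples in $Y_\alpha$ with $\operatorname{ht}(p)\le\gamma$.

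We construct, level by level, a system $\langle p_s:s\in S\rangle$ and terms $\langle\dot q_s:s\in S\rangle$. Write
$$W(s,t)=\{(x,p,f):x\in U(t,\dot q_s)\text{ and }\bar p_s(t)\cup p(t)\text{ is a selector}\}.$$
By Lemma 2(2), the trace of $W(s,t)$ on each $Y_\alpha$ is open. The induction hypotheses are:

- (I1) if $r\in p_s(t)$, then $t\Vdash\dot q_s\le\dot q_r$;
- (I2) $Y_\alpha$ is covered by the sets $W(s,t)$ with $s\in S{\restriction}(\alpha+1)$ and $t\in C$.

Suppose that the levels below $\alpha<\omega_1$ are constructed, so that $Y_\alpha$ is defined. Let $p$ be a projection of height $\alpha$, and let $c$ be the Cohen real. By (P1), (P2) and (I1), the conditions named by $\dot q_r$, for $r\in\bigcup_np(c{\restriction}n)$, form a countable chain which descends as the level of $r$ increases. By $\sigma$-closure there is therefore a term $\dot q_p$ such that
$$t\Vdash\dot q_p\le\dot q_r\quad\text{whenever }r\in p(t).$$

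Call $(p,\dot q)$ a *candidate* if $p$ is a projection of height $\alpha$ and $\dot q\le\dot q_p$. Candidates exist by Lemma 1. A candidate and a sequence $t$ determine the open set
$$O(p,\dot q,t)=\{(x',p',f')\in Y_\alpha:x'\in U(t,\dot q)\text{ and }p(t)\cup p'(t)\text{ is a selector}\}.$$

These sets, together with the sets $W(s,t)$ for $s\in S{\restriction}\alpha$, cover $Y_\alpha$. Indeed, let $(x,p,f)\in Y_\alpha$.

1. If $\operatorname{ht}(p)=\gamma<\alpha$, then the triple lies in $Y_\gamma$, and (I2) at $\gamma$ applies.
2. If $\operatorname{ht}(p)=\alpha$, then $p$ is a projection by Lemma 2(1). By (U2) there are $t$ and $\dot q\le\dot q_p$ with $x\in U(t,\dot q)$. The triple then lies in $O(p,\dot q,t)$.

Choose a countable subcover. Let $\langle(p_s,\dot q_s):\ell(s)=\alpha\rangle$ be a list of candidates, with repetitions allowed, that includes all those used in the subcover. Then (I1) holds. No path occurring in $Y_\alpha$ uses level $\alpha$, so
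$$O(p_s,\dot q_s,t)=W(s,t)\cap Y_\alpha\quad\text{when }\ell(s)=\alpha.$$
This gives (I2) and completes the construction.

Every path has countable height, so $Y_{\omega_1}=\bigcup_{\alpha<\omega_1}Y_\alpha$. By (I2), the sets $W(s,t)$ cover this Lindelöf space. Hence for some $\alpha<\omega_1$ it is already covered by those with $s\in S{\restriction}\alpha$.

Let $s^*=(\alpha,0)$, let $p=p_{s^*}$, and let $f$ bound $p$. By (U4), choose $x$ with $(x,f)\in E$ which lies in none of the sets $U(t,\dot q_{s^*})$. Then $(x,p,f)\in Y_{\omega_1}$, so $(x,p,f)\in W(s,t)$ for some $s\in S{\restriction}\alpha$ and some $t$.

The selector $d=\bar p_s(t)$ is $t$-closed and is contained in $S{\restriction}\alpha=S{\restriction}\operatorname{ht}(p)$. Moreover, $d\cup p(t)$ is a selector. By (P3) there is $t'\supseteq t$ with $s\in p(t')$. Then $t'\Vdash\dot q_{s^*}\le\dot q_s$ by (I1), and (U1) gives
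$$x\in U(t,\dot q_s)\subseteq U(t',\dot q_{s^*}).$$
This contradicts the choice of $x$. It remains to prove the lemmas.

*Proof of Lemma 1.* We define $p$ on an increasing sequence of finite subtrees of $C$, preserving (P1) and (P2). Start with $p(\emptyset)=\emptyset$. There are two kinds of steps.

(a) *Putting a given $t'$ into the domain.* Let $t$ be the longest initial segment of $t'$ in the current domain. If $p(t)=\emptyset$, set $p(t'')=\emptyset$ for $t\subsetneq t''\subseteq t'$. Otherwise let $u$ be the element of $p(t)$ of highest level. Then $p(t)=\bar p_u(t)$ by (P2), and we set $p(t'')=\bar p_u(t'')$ for $t\subsetneq t''\subseteq t'$.

(b) *Meeting an instance of (P3).* Let $t$ be in the current domain and let $m\in\omega$. Let $d\subseteq S{\restriction}\alpha$ be a nonempty $t$-closed selector such that $e=d\cup p(t)$ is a selector. Then $e$ is $t$-closed. Let $s$ be its element of highest level.

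The selector $e\setminus\{s\}$ is $t$-closed, is contained in $S{\restriction}\operatorname{ht}(p_s)$, and contains $p_s(t)$. By (P3) for $p_s$ there is $t'\supsetneq t$ with $e\subseteq\bar p_s(t')$. We can take $t'(|t|)\ge m$ so large that $t'{\restriction}(|t|+1)$ is outside the current domain. Define $p(t'')$ as in (a) for $t\subsetneq t''\subsetneq t'$, and put $p(t')=\bar p_s(t')$.

The new values satisfy (P2), because they are empty or are values of paths. They satisfy (P1) trivially if $p(t)=\emptyset$. Otherwise the highest element $u$ of $p(t)$ belongs to $\bar p_s(t')$, and so
$$p(t)\subseteq\bar p_u(t'')\subseteq\bar p_u(t')\subseteq\bar p_s(t').$$

There are only countably many steps to perform. Performing all of them gives a path which satisfies the conclusion of (P3) for all the relevant $d\subseteq S{\restriction}\alpha$. Taking $t=\emptyset$ and $d=\bar p_r(\emptyset)$ shows that every $r\in S{\restriction}\alpha$ occurs in some value of $p$. So the height is $\alpha$. ∎

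*Proof of Lemma 2.* (1) Let $p$ be a projection. For fixed $(t,v,j,m)$, condition (B2) concerns only the finitely many $r\in p(v)$, and each $d_j^{\ell(r)}$ is contained in $S{\restriction}\operatorname{ht}(p)$. So (P3) provides a bound.

Conversely, suppose that $p$ has a bound, and let $t,m,d$ be as in (P3). We may assume $d\neq\emptyset$. By the definition of height, there are $v$ and $r\in p(v)$ whose level is at least as high as all levels of $d$. Then $d=d_j^{\ell(r)}$ for some $j$, and (B2) applies.

(2) Let $L$ be the finite set of levels met by $d$. By (B1), whether $d\cup p(t)$ is a selector is determined by the number $f(t)$ and the finitely many coordinates of $p$ in $\{t\}\times(L\times f(t))$.

(3) Let $(p,f)$ be in the closure of $Z_\alpha$. Consider the following requirements: $p\subseteq C\times S{\restriction}\alpha$, each $p(t)$ has at most one point on each level, and (B1), (P1) and (P2) hold. A failure of any of them would be witnessed by finitely many coordinates of $(p,f)$. So they all hold. In particular the values of $p$ are finite, and $p$ is a path.

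Suppose that (B2) fails for $t,v,j,m,r$, and put $d=d_j^{\ell(r)}$. Take $(p',f')\in Z_\alpha$ which agrees with $(p,f)$ on the following finitely many coordinates:

- the values of $f$ at $t$ and at $(t,v,j,m)$;
- the coordinate $(v,r)$ of $p$;
- the coordinates of $p$ listed in the proof of (2);
- the coordinates of $p$ in $\{t'\}\times d$, for $\#t'\le f(t,v,j,m)$.

Then the same instance of (B2) fails for $(p',f')$, a contradiction. ∎

*Proof of Lemma 3.* Here $C$ is the original Cohen forcing, for which (U3) was assumed. Fix an injection $i\mapsto n_i$ of $I$ into the positive integers. By (U2) and the Lindelöf property, for each $i\in I$ there are sequences $t_{i,k}\supseteq\langle n_i\rangle$ and terms $\dot q_{i,k}$, for $k\in\omega$, such that
$$X=\bigcup_kU(t_{i,k},\dot q_{i,k}).$$
Put
$$E=\{(x,f)\in X\times(\omega+1)^I:x\notin U(t_{i,k},\dot q_{i,k})\text{ whenever }k<f(i)\}.$$
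This set is closed, and it contains no pair with $f(i)=\omega$ for some $i$.

Let $f\in\omega^I$ and a term $\dot q$ be given. For each $i$, extend the finitely many sequences $t_{i,k}$, $k<f(i)$, to pairwise incompatible sequences $t'_{i,k}$. All these sequences, together with $\langle0\rangle$, form an antichain. Let $\dot q'$ be a term which equals $\dot q_{i,k}$ above $t'_{i,k}$ and equals $\dot q$ above $\langle0\rangle$.

By (U3), some $x$ lies in none of the sets $U(t,\dot q')$. By (U1), this $x$ is outside $U(t_{i,k},\dot q_{i,k})$ whenever $k<f(i)$, and outside $U(t,\dot q)$ whenever $t\supseteq\langle0\rangle$. ∎

This proves Theorem B.

## 2. Proof of Theorem C

Let $D=C\times\omega_1\times\omega$. Terms are now names for countable partial functions from $\omega_1$ to $\omega$. For a term $\dot h$, put
$$N_{\dot h}=\{(t,\alpha,n)\in D:\text{some }t'\supseteq t\text{ forces }\dot h(\alpha)=n\}.$$
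Let $\mathcal J$ consist of the sets $B\subseteq D$ such that every countable subset of $B$ is covered by finitely many sets $N_{\dot h}$. This is an ideal containing all singletons and all the sets $N_{\dot h}$.

Topologize $D\cup\{\infty\}$ by making the points of $D$ isolated and taking the complements of members of $\mathcal J$ as the neighborhoods of $\infty$. The space is Hausdorff. It is countably tight, because every subset of $D$ outside $\mathcal J$ has a countable subset outside $\mathcal J$.

Let $c$ be the Cohen real, and let $g:\omega_1\to\omega$ be generic for $Q$ over $V[c]$. Put
$$A=\{(t,\alpha,g(\alpha)):t\subseteq c,\ \alpha<\omega_1\}.$$

**Claim 1.** *No countable subset of $A$ accumulates at $\infty$.*

*Proof.* The ordinals occurring in such a subset are bounded by some $\delta<\omega_1$. By $\sigma$-closure, $g{\restriction}\delta\in V[c]$. If $\dot h$ is a term for $g{\restriction}\delta$, then the subset is contained in $N_{\dot h}$. ∎

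**Claim 2.** *$A$ accumulates at $\infty$.*

*Proof.* Otherwise some condition $(t_0,\dot h)$ forces $\dot A\subseteq B$ for some $B\in\mathcal J$. Choose $\alpha$ which is forced to lie outside the domain of $\dot h$. For every $t\supseteq t_0$ and every $n$, the condition $(t,\dot h\cup\{(\alpha,n)\})$ forces $(t,\alpha,n)\in\dot A$. So $B$ contains the countable set
$$\{(t,\alpha,n):t\supseteq t_0,\ n\in\omega\}.$$
This set is therefore covered by finitely many sets $N_{\dot h_0},\dots,N_{\dot h_k}$.

Choose $t\supseteq t_0$ which decides, for each $i\le k$, whether $\dot h_i(\alpha)$ is defined, and its value if it is. Choose $n$ different from all these values. Then $(t,\alpha,n)$ belongs to none of the sets $N_{\dot h_i}$, a contradiction. ∎

The two claims prove Theorem C. The proof of Claim 2 also shows that $D\notin\mathcal J$, so $\infty$ is not isolated.

## 3. Proof of Theorem A

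It is enough to consider covers by ground model open sets. Suppose that some condition forces $\dot{\mathcal U}$ to be such a cover. We find a stronger condition forcing that it has a countable subcover. By restricting both factors of the iteration, we may assume that the given condition is trivial. Put
$$U(t,\dot q)=\bigcup\{O\subseteq X:O\text{ is open and }(t,\dot q)\Vdash\check O\in\dot{\mathcal U}\}.$$
Then (U1) is immediate, and (U2) holds because $\dot{\mathcal U}$ is forced to cover $X$.

Enumerate $C$ as $\langle t_n:n\in\omega\rangle$. Apply Theorem B successively, at step $n$ to the cone above $t_n$ and to the part of $\dot Q$ below the previous term. This gives terms $\dot q_0\ge\dot q_1\ge\cdots$ such that
$$X=\bigcup_{t\supseteq t_n}U(t,\dot q_n)\quad\text{for every }n.$$
Let $\dot q$ be a lower bound of these terms.

Since $X$ is Lindelöf, for each $n$ there is a countable set $A_n$ of pairs $(t,O)$ whose second coordinates cover $X$, and such that $t\supseteq t_n$ and $(t,\dot q)\Vdash\check O\in\dot{\mathcal U}$. For each $x\in X$, the set
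$$\{t:\text{there is }O\ni x\text{ with }(t,O)\in\textstyle\bigcup_nA_n\}$$
is dense in $C$. Hence $(\emptyset,\dot q)$ forces that
$$\{O:(t,O)\in\textstyle\bigcup_nA_n\text{ for some }t\subseteq\dot c\}$$
is a countable subfamily of $\dot{\mathcal U}$ covering $X$. This proves Theorem A.

We finish with Example 1. Let $X$ consist of the functions $x:\omega\times C\to\omega\cup\{*\}$ such that, for every $n$, the set $\{t:x(n,t)\ne*\}$ is dense in $C$. Give $X$ the product topology, with $\omega\cup\{*\}$ discrete.

In $V[c]$, define $e:X\to\omega^\omega$ by $e(x)(n)=x(n,c{\restriction}k)$, where $k$ is least such that this value is not $*$. By genericity, $e$ is defined at every point of the ground model space $X$. It is continuous, because $e(x)(n)$ is determined by finitely many values of $x$.

Given a name $\dot h$ for an element of $\omega^\omega$, let $x(n,t)$ be the value that $t$ decides for $\dot h(n)$, and let $x(n,t)=*$ if $t$ decides none. Then $x\in X$, and $e(x)$ is the function named by $\dot h$. So $e$ is onto. The Menger property passes to continuous images and fails for $\omega^\omega$, so $X$ is not Menger in $V[c]$.
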